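\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\title{The Complexity of Permissive Equilibria in Multiplayer Reachability and Muller Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Solution concepts in game theory}
\keywords{multiplayer games on graphs, permissive equilibria, penalties, complexity}

\newtheorem{problem}{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\out}[2]{\langle #1\rangle_{#2}}
\newcommand{\rst}[1]{\langle #1\rangle}
\newcommand{\PG}{\mathcal{P}}
\newcommand{\RG}{\mathcal{R}}
\DeclareMathOperator{\Gain}{Gain}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\MPen}{MPenalty}
\DeclareMathOperator{\RPen}{RPenalty}
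\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Win}{Win}

\begin{document}
\maketitle

\begin{abstract}
A permissive equilibrium of a multiplayer game on a graph offers a set of moves after each history, so that every selection among these moves is a Nash equilibrium, or a subgame perfect equilibrium. Players pay penalties for the moves that are left out. Goeminne and Monmege showed that, for reachability objectives and penalty thresholds written in unary, the existence of such an equilibrium is decidable in PSPACE. They asked about binary thresholds, lower bounds, and other objectives. We prove that the problem is PSPACE-complete with binary thresholds, for both kinds of equilibria and with arbitrary bounds on retaliation penalties. The upper bound holds for all gains that a circuit computes from the vertices visited and the vertices visited infinitely often, hence for parity, Muller and Emerson--Lei objectives. For reachability objectives, the problem is PSPACE-hard with two players, and also with unit weights and thresholds at most~2. It is polynomial for a fixed number of players when at most one of them has binary thresholds. For shortest-path objectives, it is undecidable.
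\end{abstract}

\section{Introduction}

The synthesis of a system made of several components, each with its own goal, is commonly modelled by a \emph{multiplayer game played on a graph}. A stable design is then an equilibrium of the game. In a \emph{Nash equilibrium} (NE), no player gains by changing his strategy alone. In a \emph{subgame perfect equilibrium} (SPE), this remains true after every history.

An equilibrium prescribes one move in each situation, and gives no guidance when that move is unavailable. A \emph{multi-strategy} prescribes a set of moves instead. Goeminne and Monmege~\cite{GM25} call a profile of multi-strategies a \emph{permissive equilibrium} if every strategy profile it contains is an equilibrium. They measure its permissiveness with \emph{penalties}: each player pays for the edges he blocks. His \emph{main penalty} is the most he pays along an outcome, and his \emph{retaliation penalty} is the most he pays after a deviation. The algorithmic question is whether some permissive equilibrium keeps all penalties below given thresholds, possibly while some players win in one outcome or in all outcomes.

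\subparagraph*{Related works}
Permissive strategies were first studied in two-player zero-sum games, through inclusion of behaviours~\cite{BJW02} and through penalties~\cite{BDMR09,BMOU11}. Brihaye and Goeminne~\cite{BG23} proved that zero-sum reachability games with several nonnegative costs and binary thresholds are PSPACE-complete, and applied this to zero-sum multi-strategies.

The closest work is~\cite{GM25}, which treats reachability objectives. It gives PSPACE algorithms when the thresholds are written in unary, and its algorithm for NEs requires infinite retaliation thresholds. The unary encoding is needed because the witnesses are trees whose height grows with the thresholds. That paper proves no lower bound. It asks whether space polynomial in the logarithm of the thresholds suffices, and proposes to study other objectives, including $\omega$-regular and shortest-path ones.

For ordinary equilibria in qualitative and quantitative reachability games, constrained existence is NP-complete for NEs and PSPACE-complete for SPEs~\cite{BBGR18,BBGRB19,BBGT19}. SPEs for richer objectives have been analysed through zero-sum games between a Prover and a Challenger~\cite{Meunier16,BRB22,BGMR26}. When gains are described by automata, their constrained existence problem is EXPTIME-complete~\cite{BGMR26}.

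\subparagraph*{Contribution}
We settle the complexity of the problems of~\cite{GM25}. They are PSPACE-complete with binary weights and thresholds, for NEs and SPEs, with arbitrary retaliation thresholds. The upper bound holds in \emph{generalised Muller games}, where each gain is an integer that depends only on the set of visited vertices and on the set of vertices visited infinitely often. For reachability games we obtain the following classification, which is the same for NEs and SPEs.
\begin{center}
\begin{tabular}{lcc}
\hline
Number of players & Unary thresholds & Binary thresholds\\
\hline
one & in P & in P\\
fixed, at least two & in P & PSPACE-complete\\
part of the input & PSPACE-complete & PSPACE-complete\\
\hline
\end{tabular}
\end{center}
We also show that the extension to shortest-path objectives is impossible: the problems become undecidable.

The upper bound uses a Prover--Challenger game, in the line of~\cite{Meunier16,BRB22,BGMR26}, whose positions refine the tree labels of~\cite{GM25}. This game has exponential size. Between two deviations, however, Prover's commitments only become stronger. If she always commits to as much as she can afford, they change at most $|V|(|V|+1)$ times, where $V$ is the set of vertices, whatever the weights and thresholds. At a deviation, all commitments but one number are reset. Together, these two facts give a polynomial-space algorithm.

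Three proofs from Section~\ref{sec:comput} are given in the appendix.

\section{Multiplayer games}\label{sec:games}

An \emph{arena} consists of a set $N=\{1,\dots,n\}$ of players, a finite directed graph $(V,E)$ in which every vertex has a successor, a partition $(V_i)_{i\in N}$ of $V$, and an initial vertex $v_0$. We write $\Succ(v)$ for the set of successors of $v$. A \emph{play} is an infinite path from $v_0$, and a \emph{history} is a nonempty finite path from $v_0$. A history $h$ has a last vertex $\Last(h)$. It is \emph{owned} by player $i$ if $\Last(h)\in V_i$, and we put $\Succ(h)=\Succ(\Last(h))$. We let $\Occ(\rho)$ be the set of vertices of a play $\rho$, and $\Inf(\rho)$ the set of those that occur infinitely often. Vectors are compared componentwise.

A \emph{game} is an arena together with a function $\Gain_i$ on plays for each player $i$, who wants to maximise it. We consider three classes.
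\begin{itemize}
\item In a \emph{reachability game}, player $i$ has a target set $F_i\subseteq V$. His gain is $1$ if the play visits $F_i$, and $0$ otherwise.
\item In a \emph{generalised Muller game}, $\Gain_i(\rho)=g_i(\Occ(\rho),\Inf(\rho))$, where $g_i\colon 2^V\times 2^V\to\{0,\dots,D\}$ is given by a Boolean circuit and $D$ is written in binary. This covers reachability, safety, B\"uchi, co-B\"uchi, parity, Rabin, Streett, Muller and Emerson--Lei objectives on vertices. It also covers their Boolean, lexicographic and weighted combinations.
\item In a \emph{shortest-path game}, player $i$ has a target set $F_i$ and his own length function $E\to\N$. His \emph{cost} is the length of the play up to its first visit to $F_i$, or $+\infty$ if there is no such visit. His gain is the opposite of his cost.
\end{itemize}
A player \emph{wins} a play if his gain is $1$ (for gains in $\{0,1\}$), or if his cost is finite (in shortest-path games).

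A \emph{strategy profile} $\sigma$ maps each history $h$ to a vertex of $\Succ(h)$. Its restriction to the histories owned by $i$ is the strategy $\sigma_i$, and the rest is $\sigma_{-i}$. Let $\out{\sigma}{h}$ be the play that starts with $h$ and then follows $\sigma$. The profile is \emph{stable at $h$} if $\Gain_i(\out{\sigma'_i,\sigma_{-i}}{h})\le\Gain_i(\out{\sigma}{h})$ for all players $i$ and strategies $\sigma'_i$. It is an NE if it is stable at $v_0$, and an SPE if it is stable at every history.

\section{Permissiveness in strategies}\label{sec:perm}

We recall the model of~\cite{GM25}. A \emph{multi-strategy profile} $\Theta$ maps each history $h$ to a nonempty set $\Theta(h)\subseteq\Succ(h)$ of \emph{allowed} successors. The other successors are \emph{blocked}. It is a \emph{permissive NE} (resp.\ \emph{permissive SPE}) if every $\sigma$ \emph{consistent} with it, meaning that $\sigma(h)\in\Theta(h)$ for all $h$, is an NE (resp.\ an SPE).

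Let $\out{\Theta}{h}$ be the set of plays that start with $h$ and then take only allowed steps. Let $\out{\Theta_{-i}}{h}$ be the larger set in which the steps of player $i$ are unconstrained. The plays of $\out{\Theta}{v_0}$ are the \emph{outcomes} of $\Theta$, and their finite prefixes are the \emph{main} histories.

Edges carry weights $w\colon E\to\N$. For $v\in V$ and $U\subseteq\Succ(v)$, put $w(v,U)=\sum_{u\in U}w(v,u)$. At a history $h$, the owner $i$ pays $\pay_i(h)=w(\Last(h),\Succ(h)\setminus\Theta(h))$, and $\pay_j(h)=0$ for $j\ne i$.

\begin{definition}[Penalties]
Let $\Pen_i(h)$ be the supremum, over $\rho\in\out{\Theta}{h}$, of the sum of $\pay_i(h')$ over the prefixes $h'$ of $\rho$ that are at least as long as $h$. The \emph{main penalty} and the \emph{retaliation penalty} of player $i$ are
\[
\MPen_i(\Theta)=\Pen_i(v_0),\qquad
\RPen_i(\Theta)=\sup\{\Pen_i(h)\mid h\text{ is not main}\},
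\]
with $\sup\emptyset=0$.
\end{definition}
In~\cite{GM25} the last supremum ranges over histories owned by $i$. This gives the same value, since $i$ pays nothing before his first turn.

\begin{example}
Player 1 owns $v_0$, with successors $v$ and $u_2$. Player 2 owns $v$, with successors $u_1$ and $u_2$. Each $u_i$ has only a self-loop and is the target of player $i$. The edge $(v,u_1)$ has weight $5$, and the others have weight $1$. Allowing only $u_2$, at both $v_0$ and $v$, gives a permissive SPE with main penalties $(1,0)$ and retaliation penalties $(0,5)$.

Now take any permissive NE in which player 2 has main penalty $0$. It blocks $(v_0,v)$, since otherwise it would let player 2 choose between winning and losing at $v$. Player 1 then loses, so $(v,u_1)$ must be blocked to deter him. Player 2 thus has retaliation penalty $5$. Retaliation thresholds therefore matter for NEs too.
\end{example}

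In the following problems, the input contains a game, its weights, and thresholds $m,r\in(\N\cup\{\infty\})^N$. Each problem has an NE version and an SPE version.

\begin{problem}[Constrained penalty problem]\label{pb:pen}
Is there a permissive equilibrium $\Theta$ with $\MPen(\Theta)\le m$ and $\RPen(\Theta)\le r$?
\end{problem}
\begin{problem}[Weakly winning variant]\label{pb:weak}
Given also $\Win\subseteq N$, is there such a $\Theta$ with an outcome that is won by all players of $\Win$?
\end{problem}
\begin{problem}[Strongly winning variant]\label{pb:strong}
Given also $\Win\subseteq N$, is there such a $\Theta$ all of whose outcomes are won by all players of $\Win$?
\end{problem}
For generalised Muller games, we solve a common generalisation.
\begin{problem}[Constrained gain variant]\label{pb:gen}
Given also $s,t\in\{0,\dots,D\}^N$, is there such a $\Theta$ for which $\Gain(\rho)\ge s$ for every outcome $\rho$, and $\Gain(\rho)\ge t$ for some outcome $\rho$?
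\end{problem}
We call such a $\Theta$ a \emph{solution}. Our main result follows from Theorems~\ref{thm:upper} and~\ref{thm:hard} below.

\begin{theorem}\label{thm:main}
For NEs and for SPEs, with all numbers written in binary, Problem~\ref{pb:gen} is PSPACE-complete in generalised Muller games. Problems~\ref{pb:pen}--\ref{pb:strong} are PSPACE-complete for each of the following classes of objectives: reachability, safety, B\"uchi, co-B\"uchi, parity, Rabin, Streett, Muller and Emerson--Lei.
\end{theorem}

\section{Characterizations of permissive equilibria}\label{sec:charac}

\subsection{A local characterization}

For a profile $\Theta$, define
\[
\lo_i(h)=\inf\{\Gain_i(\rho)\mid\rho\in\out{\Theta}{h}\},\qquad
\hi_i(h)=\sup\{\Gain_i(\rho)\mid\rho\in\out{\Theta_{-i}}{h}\}.
\]
Thus $\lo_i(h)\le\hi_i(h)$. In the NE version, we call the main histories \emph{critical}. In the SPE version, all histories are critical. The next lemma extends the resistance conditions of~\cite{GM25} to arbitrary gains. It does not rely on the one-shot deviation principle, which fails for parity objectives.

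\begin{lemma}\label{lem:local}
A profile $\Theta$ is a permissive equilibrium if and only if, for every critical history $h$, with owner $i$,
\begin{equation}\label{eq:local}
\hi_i(hu')\le\lo_i(hu)\qquad\text{for all }u\in\Theta(h)\text{ and }u'\in\Succ(h)\setminus\{u\}.
\end{equation}
In that case, if $h$ is critical, owned by $i$, and $|\Theta(h)|\ge2$, then $\Gain_i$ is constant on $\out{\Theta}{h}$.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:local} fails. Choose $\rho\in\out{\Theta}{hu}$ and $\rho'\in\out{\Theta_{-i}}{hu'}$ with $\Gain_i(\rho')>\Gain_i(\rho)$. Put $h_0=v_0$ in the NE version and $h_0=h$ in the SPE version, so that $\rho\in\out{\Theta}{h_0}$. No prefix of $\rho$ extends $hu'$. Hence there is a profile $\sigma$, consistent with $\Theta$, that follows $\rho$ from $h_0$ and in which the players other than $i$ follow $\rho'$ from $hu'$. Player $i$ can deviate from $\sigma$ and obtain $\rho'$, so $\sigma$ is not stable at $h_0$.

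Conversely, suppose that a consistent $\sigma$ is not stable at $h_0$, where $h_0=v_0$ in the NE version. Let $\rho=\out{\sigma}{h_0}$, and let $\rho'$ result from a profitable deviation of a player $i$. The longest common prefix $h$ of $\rho$ and $\rho'$ is critical and owned by $i$. The next vertices $u$ of $\rho$ and $u'$ of $\rho'$ violate \eqref{eq:local}.

Finally, for distinct $u,u'\in\Theta(h)$, \eqref{eq:local} gives $\lo_i(hu)\le\hi_i(hu)\le\lo_i(hu')\le\hi_i(hu')\le\lo_i(hu)$. All these values are therefore equal.
\end{proof}

\subsection{Characterization by a two-player game}\label{sec:prover}

Fix an instance of Problem~\ref{pb:gen}. We define a game $\PG$ in which Prover describes a solution step by step, while Challenger chooses the history to examine.

\subparagraph*{Claims and positions}
Let $M_j$ be the largest finite number among $0,m_j,r_j$. A \emph{claim} is a triple $\lambda=(a,b,p)$ with $a,b\in\{0,\dots,D\}^N$ and with a \emph{budget} $p_j\in\{0,\dots,M_j\}\cup\{\infty\}$ for each player $j$. Given $\Theta$, the claim \emph{holds at $h$} if
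\[
a\le\lo(h),\qquad \hi(h)\le b,\qquad \Pen(h)\le p.
\]
We write $(a',b',p')\preceq(a,b,p)$, and call the first claim \emph{stronger}, if $a'\ge a$, $b'\le b$ and $p'\le p$. For $i\in N$ and $0\le x\le D$, let $\lambda[i,x]$ be the claim with $a=0$, $p=r$, $b_i=x$, and $b_j=D$ for $j\ne i$.

An \emph{ordinary position} is a tuple $(v,I,\lambda,z)$, where $v\in I\subseteq V$, $\lambda$ is a claim, and $z\in\{0,1,2\}$ is a \emph{mode}. The set $I$ records the visited vertices. Mode $2$ marks one distinguished outcome, mode $1$ marks the other main histories, and mode $0$ marks the remaining histories. A \emph{restart} $\rst{v,I,i,x}$ is a separate copy of the position $(v,I,\lambda[i,x],0)$. It is entered when player $i$ takes a blocked edge. The initial position is $q_0=(v_0,\{v_0\},(s,(D,\dots,D),m),2)$.

\subparagraph*{Moves}
Consider a position, ordinary or not, with vertex $v\in V_i$, set $I$, claim $\lambda=(a,b,p)$ and mode $z$. A \emph{move} of Prover consists of a nonempty set $X\subseteq\Succ(v)$ and, for each $u\in\Succ(v)$, a position $q^u$ with vertex $u$, set $I\cup\{u\}$, claim $\lambda^u=(a^u,b^u,p^u)$ and mode $z^u$. The rules are as follows.
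\begin{description}
\item[(R1)] If $u\in X$, then $q^u$ is ordinary, $\lambda^u\preceq\lambda$, and $p^u_i+w(v,\Succ(v)\setminus X)\le p_i$.
\item[(R2)] If $u\notin X$, then $q^u=\rst{u,I\cup\{u\},i,x}$ for some $x\le b_i$, which may depend on $u$.
\item[(R3)] If $z\neq0$, or in the SPE version, $b^{u'}_i\le a^u_i$ for all $u\in X$ and $u'\in\Succ(v)\setminus\{u\}$.
\item[(R4)] If $z\ne2$, then $z^u=z$ for all $u\in X$. If $z=2$, then one $u\in X$ has mode $2$ and the other elements of $X$ have mode $1$.
\end{description}
Challenger then picks any $u\in\Succ(v)$, and the play continues from $q^u$. A move always exists: take $X=\Succ(v)$ and the strongest claim at every successor. The rules have two monotonicity properties.
\begin{description}
\item[(M1)] A move stays legal if the claim $\lambda^u$ of some $u\in X$ is made stronger.
\item[(M2)] A move stays legal if the current claim $\lambda$ is made weaker.
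\end{description}

\subparagraph*{Winning condition}
For an infinite play of $\PG$, let $I_\infty$ be the final value of $I$, let $C$ be the set of vertices visited infinitely often, and let $\gamma_j=g_j(I_\infty,C)$. Prover wins if both of the following hold.
\begin{description}
\item[(W1)] For every player $j$, $\liminf a_j\le\gamma_j\le\limsup b_j$ along the play.
\item[(W2)] If the mode is eventually always $2$, then $\gamma\ge t$.
\end{description}
The winner depends only on the set of positions visited infinitely often. In particular, it is not affected by a finite prefix. We call a position \emph{winning} if Prover has a winning strategy from it.

\begin{theorem}\label{thm:prover}
The instance has a solution if and only if $q_0$ is winning.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ Let $\Theta$ be a solution, and let $\rho^*$ be an outcome with $\Gain(\rho^*)\ge t$. Prover maintains the invariant that the current claim holds at the current history $h$. This is true at $q_0$. If $i$ owns $h$, she plays $X=\Theta(h)$ with
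\[
\lambda^u=\bigl(\lo(hu),\hi(hu),p-\pay(h)\bigr)\quad\text{for }u\in X,\qquad
\lambda^u=\lambda[i,\hi_i(hu)]\quad\text{for }u\notin X,
\]
and she keeps mode $2$ along $\rho^*$.

For $u\in X$, we have $\lo(hu)\ge\lo(h)$, $\hi(hu)\le\hi(h)$ and $\Pen(hu)+\pay(h)\le\Pen(h)$. This gives (R1) and the invariant. For $u\notin X$, we have $\hi_i(hu)\le\hi_i(h)$, and $\Pen(hu)\le r$ because $hu$ is not main. This gives (R2) and the invariant. The mode is nonzero exactly at main histories, so (R3) is Lemma~\ref{lem:local}.

Consider a resulting play, with vertex sequence $\rho$, so that $\gamma=\Gain(\rho)$. Fix a player $j$. If there are infinitely many restarts, then $\liminf a_j=0$. Otherwise $\rho\in\out{\Theta}{h}$ for all long prefixes $h$, and the invariant gives $\liminf a_j\le\gamma_j$. If players other than $j$ cause infinitely many restarts, then $\limsup b_j=D$. Otherwise $\rho\in\out{\Theta_{-j}}{h}$ for all long prefixes $h$, and the invariant gives $\gamma_j\le\limsup b_j$. Hence (W1) holds. If the mode stays $2$, then $\rho=\rho^*$, so (W2) holds.

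$(\Leftarrow)$ Fix a winning strategy. Each history $h$ determines a unique finite play consistent with it. Let $(a,b,p)$ be the last claim of that play, and let $\Theta(h)$ be the set $X$ that Prover chooses next. We show that $(a,b,p)$ holds at $h$.

Along a play of $\out{\Theta}{h}$, the vector $a$ never decreases after $h$. Hence $a\le\lo(h)$ by (W1). Along a play of $\out{\Theta_{-j}}{h}$, the number $b_j$ never increases after $h$, by (R1) and (R2). Hence $\hi_j(h)\le b_j$ by (W1). Summing the inequalities of (R1) gives $\Pen(h)\le p$.

Rule (R3) now implies \eqref{eq:local} at every critical history, so $\Theta$ is a permissive equilibrium. The initial claim gives the constraints $s$ and $m$. At a history that is not main, we have $p\le r$, since $p$ equals $r$ at the last restart and has not increased since. This gives the constraint $r$. Finally, the branch of mode $2$ is an outcome whose gain is at least $t$, by (W2).
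\end{proof}

\section{Computation of permissive equilibria}\label{sec:comput}

Positions and moves of $\PG$ have polynomial size, but there are exponentially many of them. We solve $\PG$ while storing only polynomial amounts of information about its winning positions.

\subsection{Games with checkpoints}

We use the algorithm of McNaughton and Zielonka~\cite{McN93,Zie98}, in a fixed-point form close to that of~\cite{HLP23}. We need a version in which one step of the algorithm spans a long portion of a play.

Let $\Gamma$ be a finite game between Prover and Challenger, played like $\PG$. Some positions may be terminal, and are declared winning or losing. The other positions carry a vertex of $V$. The winner of an infinite play depends only on the positions visited infinitely often.

Let $K$ be a set of nonterminal positions, called \emph{checkpoints}. A \emph{segment} is the part of a play from a checkpoint to the next one. Its \emph{trace} is the nonempty set of vertices of its positions, the last position being excluded. For $Y\subseteq2^V\times K$, let $\Pre(Y)$ be the set of checkpoints from which Prover can ensure that one of the following happens:
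\begin{itemize}
\item the play returns to $K$, and the trace $S$ and endpoint $q$ of the first segment satisfy $(S,q)\in Y$;
\item the play never returns to $K$, and is winning in $\Gamma$.
\end{itemize}

\begin{lemma}\label{lem:check}
Suppose that there is $\mathcal F\subseteq2^V$ such that a play visiting $K$ infinitely often is winning exactly when its set of infinitely repeated vertices belongs to $\mathcal F$. For $C\subseteq V$ and $Z\subseteq K$, put
\[
Y[C,Z]=\{(S,q)\in Y\mid S\not\subseteq C\}\cup\{(S,q)\mid S\subseteq C,\ q\in Z\}.
\]
Define $\Sol(\emptyset,Y)=\Pre(Y)$ and, for $C\ne\emptyset$,
\[
\Sol(C,Y)=
\begin{cases}
\nu Z.\ \bigcap_{c\in C}\Sol(C\setminus\{c\},Y[C,Z])&\text{if }C\in\mathcal F,\\[2pt]
\mu Z.\ \bigcup_{c\in C}\Sol(C\setminus\{c\},Y[C,Z])&\text{if }C\notin\mathcal F,
\end{cases}
\]
where $\nu$ and $\mu$ denote greatest and least fixed points over subsets of $K$. Then $\Sol(V,\emptyset)$ is the set of winning checkpoints.
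\end{lemma}

The proof is in Appendix~\ref{app:check}. We apply the lemma only when $|K|\le|V|$ and membership in $\mathcal F$ is decidable in polynomial time. The recursion then has depth $|V|$, and each level stores $C$, $c$ and two subsets of $K$. The argument $Y$ is never written out: membership in it is decided in polynomial time from the pairs $(C,Z)$ on the stack. The winning checkpoints are thus computed in polynomial space, plus the space needed by one call to $\Pre$.

\subsection{Rounds}

Restarts cut a play of $\PG$ into \emph{rounds}. Let $q$ be a position, and let $Y$ be a set of pairs $(S,y)$, where $S\subseteq V$ and $y$ is a restart. The \emph{round game} $\RG(q,Y)$ is $\PG$ played from $q$ and stopped as soon as a step enters a restart $y$. Prover then wins if $(S,y)\in Y$, where $S$ is the set of vertices seen in the round before that step. A play that is never stopped is judged by (W1) and (W2).

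We add to each position the set $S$ of vertices seen so far in the round, including the current one. A nonterminal position becomes a pair $(v,\ell)$ with \emph{label} $\ell=(I,S,\lambda,z)$. Within a given round, $S$ determines $I$. A \emph{change} is a step to an allowed successor that modifies the label. Put
\[
L=|V|(|V|+1).
\]

\begin{lemma}\label{lem:changes}
If Prover wins $\RG(q,Y)$, then she has a winning strategy under which every play contains at most $L$ changes.
\end{lemma}
\begin{proof}
In this proof, ``winning'' refers to the round game. Call a winning position \emph{tight} if it stops being winning whenever its claim is replaced by a strictly stronger one.

At the start, and after each change, Prover selects a winning strategy from the current position. She follows it until the next change, with one modification. Suppose that it proposes a move in which the step to $u\in X$ would be a change. The proposed position for $u$ is winning. There are finitely many claims, so Prover can strengthen $\lambda^u$ until this position is tight. She does so for every such $u$. The move stays legal by (M1), and these steps are still changes. Hence every change leads to a tight position.

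Suppose that two changes of a play lead to positions with the same $v$, $S$ and $z$, and with claims $\lambda$ and then $\lambda'$. The set $S$ only grows and the mode never increases, so both are constant between these positions. The second change must therefore modify the claim. By (R1), $\lambda'$ is strictly stronger than $\lambda$. Since the second position is winning, the first is not tight, a contradiction.

During a round, $S$ grows at most $|V|-1$ times and $z$ changes at most once. Hence $(v,S,z)$ takes at most $L$ values, and there are at most $L$ changes. After the last one, the play is consistent with a single winning strategy. It is therefore winning.
\end{proof}

\begin{proposition}\label{prop:round}
The winner of $\RG(q,Y)$ can be computed in polynomial space, using membership queries to $Y$.
\end{proposition}
\begin{proof}
Let $W_k(\ell)$ be the set of vertices $v$ such that Prover can win from $(v,\ell)$ with at most $k$ changes, and put $W_{-1}(\ell)=\emptyset$. By Lemma~\ref{lem:changes}, it suffices to compute $W_L(\ell)$ for the initial label.

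Fix $k\ge0$ and $\ell=(I,S,(a,b,p),z)$. The set $W_k(\ell)$ is the winning region of the following game. Its nonterminal positions are the pairs $(v,\ell)$ with $v\in S$. A change to $(u,\ell')$ ends the play, and is winning if $u\in W_{k-1}(\ell')$. A step to a restart $y$ ends the play, and is winning if $(S,y)\in Y$. An infinite play whose set of infinitely repeated vertices is $C$ is winning if $a\le g(I,C)\le b$ and, in case $z=2$, also $g(I,C)\ge t$.

Apply Lemma~\ref{lem:check} with all nonterminal positions as checkpoints. Segments are single steps. We evaluate $\Pre$ by enumerating the moves, and by testing their successors one at a time. Terminal successors are tested by a query to $Y$ or by a recursive call for $W_{k-1}$. The recursion on $k$ has depth $L+1$, and each level uses polynomial space.
\end{proof}

\subsection{Decision problems over generalised Muller games}

It remains to find the winning restarts. The \emph{type} of $\rst{v,I,i,x}$ is $(I,i,x)$. For a restart $y$ and a set $Z$ of restarts, let $\PG(y,Z)$ be $\PG$ played from $y$ and stopped at the first restart of another type. Prover wins a stopped play if this restart belongs to $Z$. Other plays are judged as in $\PG$.

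\begin{lemma}\label{lem:type}
The winner of $\PG(y,Z)$ can be computed in polynomial space, using membership queries to $Z$.
\end{lemma}
\begin{proof}
Let $(I,i,x)$ be the type of $y$. Take as checkpoints the at most $|V|$ restarts of this type. Along a play that visits them infinitely often, the set of visited vertices stays $I$ and the mode stays $0$. Moreover $\liminf a_j=0$ for all $j$, $\limsup b_j=D$ for $j\ne i$, and $\limsup b_i=x$. Lemma~\ref{lem:check} thus applies with $\mathcal F=\{C\mid g_i(I,C)\le x\}$.

A checkpoint $y'$ belongs to $\Pre(Y)$ exactly when Prover wins $\RG(y',Y\cup Y_Z)$. Here $Y_Z$ consists of all pairs $(S,y'')$ such that $y''\in Z$ has a type other than $(I,i,x)$. Proposition~\ref{prop:round} decides this.
\end{proof}

There are exponentially many types, even for a fixed $I$. We describe sets of restarts by thresholds, which play the role of the requirements of~\cite{BRB22}. For $\theta\colon I\times N\to\{0,\dots,D+1\}$, put
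\[
Z_\theta=\{\rst{v,I,i,x}\mid x\ge\theta(v,i)\}.
\]
Let $Z_{>I}$ be the set of winning restarts whose set of visited vertices strictly contains $I$.

\begin{lemma}\label{lem:theta}
A restart $y$ with set $I$ is winning if and only if there is $\theta$ such that $y\in Z_\theta$ and Prover wins $\PG(y',Z_\theta\cup Z_{>I})$ for every $y'\in Z_\theta$.
\end{lemma}
\begin{proof}
By (M2), if $\rst{v,I,i,x}$ is winning, then so is $\rst{v,I,i,x'}$ for all $x'\ge x$. The winning restarts with set $I$ therefore form a set $Z_\theta$. A winning strategy visits only winning positions, so this $\theta$ has the required property.

Conversely, suppose that $\theta$ is given. From $y$, Prover plays a winning strategy of $\PG(y,Z_\theta\cup Z_{>I})$. When that game stops in $Z_{>I}$, she switches to a winning strategy of $\PG$. When it stops at some $y'\in Z_\theta$, she starts again from $y'$. If she switches strategies finitely often, the play is winning.

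Otherwise, all restarts of the play have set $I$, and their type changes infinitely often. If two consecutive restarts have types $(I,i,x)$ and $(I,i,x')$, then $x'\le x$ by (R1) and (R2). So the player component must change infinitely often. For each $j$, infinitely many restarts are then caused by players other than $j$, whence $\limsup b_j=D$. Also $\liminf a_j=0$, and the mode is $0$. The play is winning.
\end{proof}

\begin{theorem}\label{thm:upper}
For NEs and for SPEs, Problem~\ref{pb:gen} in generalised Muller games belongs to PSPACE when all numbers are written in binary.
\end{theorem}
\begin{proof}
To decide whether a restart with set $I$ is winning, we enumerate the functions $\theta$ and the restarts $y'\in Z_\theta$, and we test the condition of Lemma~\ref{lem:theta} with Lemma~\ref{lem:type}. Each $\theta$ and each $y'$ has polynomially many bits. Queries to $Z_{>I}$ are answered by recursive calls on strictly larger sets. This recursion has depth at most $|V|$, and each level uses polynomial space.

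Finally, $q_0$ is winning exactly when Prover wins $\RG(q_0,Y)$, where $Y$ is the set of pairs $(S,y)$ with $y$ winning. We conclude by Proposition~\ref{prop:round} and Theorem~\ref{thm:prover}.
\end{proof}

Lemma~\ref{lem:changes} also bounds the penalties that are ever needed, so that the most permissive equilibria can be searched for without given thresholds. The proof is in Appendix~\ref{app:cut}.

\begin{corollary}\label{cor:cut}
Let $B=L\cdot\max_{v\in V}w(v,\Succ(v))$. Lowering every finite threshold larger than $B$ to $B$ does not change the answer to Problem~\ref{pb:gen}. For given $s$ and $t$, the minimal vectors $(m,r)$ for which a solution exists can be enumerated in polynomial space.
\end{corollary}

\subsection{Decision problems over reachability games with few players}

\begin{theorem}\label{thm:poly}
Fix the number $n$ of players. For NEs and for SPEs, Problem~\ref{pb:gen} in reachability games is decidable in polynomial time if the finite thresholds of all players but one are written in unary. The weights and the thresholds of the remaining player may be written in binary.
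\end{theorem}

The idea is that labels now take polynomially many values, apart from one budget. Each set $W_k$ can then be stored as a table of least sufficient budgets, and only $L+1$ such tables are needed per round game. The proof is in Appendix~\ref{app:poly}.

\section{Lower bounds}\label{sec:lower}

\subsection{Reachability games}

Our reductions follow the encodings of quantified subset sum by two costs~\cite{BG23}, and of quantified Boolean formulas by reachability objectives~\cite{FH10}. The additional point is to force the players to pay penalties through the equilibrium condition alone.

\begin{theorem}\label{thm:hard}
For NEs and for SPEs, Problems~\ref{pb:pen}--\ref{pb:strong} in reachability games are PSPACE-hard, with infinite retaliation thresholds, in each of the following cases:
\begin{enumerate}
\item there are two players, and weights and main thresholds are written in binary;
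\item all weights are $1$, and all main thresholds belong to $\{0,1,2\}$.
\end{enumerate}
The same holds for the other classes of objectives listed in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
It suffices to treat Problem~\ref{pb:pen}, which is the case $\Win=\emptyset$ of the other two.

Both arenas are acyclic, apart from self-loops on sinks $\top$ and $\bot_j$, for $j\in N$. The targets of player $j$ are all the sinks except $\bot_j$. Such objectives can be expressed in each of the listed classes. A \emph{toll of player $j$ with price $c$} is a vertex of $j$ with two outgoing edges. One has weight $c$ and leads to $\bot_j$, and the other continues the path. No other edge enters $\bot_j$, apart from its self-loop. We use two facts.
\begin{enumerate}[(i)]
\item Every outcome of a permissive NE ends in $\top$. Indeed, player $j$ can always win by avoiding $\bot_j$. Along an outcome, the owner of each toll therefore pays exactly its price.
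\item A profile that blocks the edge to $\bot_j$ at every toll, after every history, is a permissive SPE. Indeed, from any history that has not reached a sink, all consistent plays are won by everybody.
\end{enumerate}

\emph{Case 1.} A \emph{subset-sum game} is given by pairs $\{A_k,B_k\}$ of natural numbers, for $1\le k\le d$, and a target $T$, all in binary. A universal and an existential player alternately choose a number $x_k\in\{A_k,B_k\}$. The existential player wins if $\sum_kx_k=T$. Deciding the winner is PSPACE-complete~\cite{FJ13,Tra06}.

Put $c_k=\max(A_k,B_k)$ and $c=\sum_kc_k$. We may assume that $T\le c$. Player 1 owns vertices $u_1,\dots,u_d$, with $u_1$ initial, and we put $u_{d+1}=\top$. For each choice $x_k$, a path leads from $u_k$ to $u_{k+1}$ through two tolls: one of player 1 with price $x_k$, and one of player 2 with price $c_k-x_k$. The edges leaving $u_k$ have weight $c+1$ if the $k$th choice is universal. All remaining weights are $0$. Let $m=(T,c-T)$.

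In a solution, no universal edge is blocked at a main history. By (i), every outcome satisfies $\sum_kx_k\le T$ and $c-\sum_kx_k\le c-T$, so $\sum_kx_k=T$. Selecting an allowed edge at each existential choice thus gives a winning strategy.

Conversely, take a winning strategy. Allow exactly its choices at existential vertices, allow both edges at universal vertices, and block the edges from the tolls to the sinks $\bot_j$. By (ii), this is a permissive SPE. Its main penalties are $(T,c-T)$.

\emph{Case 2.} Take a quantified Boolean formula in prenex conjunctive normal form, with three literals per clause. Deciding its truth is PSPACE-complete~\cite{SM73}. There is a vertex $u_k$ for each of the $d$ variables, in the order of quantification, and again $u_{d+1}=\top$. The universal vertices belong to one player, with threshold $0$. Each existential vertex belongs to a player of its own, with threshold $1$. Each clause has a player, with threshold $2$.

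For each truth value of the $k$th variable, a separate path leads from $u_k$ to $u_{k+1}$. It starts with a vertex that has a single successor. It then contains, for each literal occurrence falsified by this value, a toll of the player of the corresponding clause. All weights are $1$.

In a solution, universal edges are not blocked at main histories. By (i), each clause has at most two false literals along every outcome. The formula is therefore true. Conversely, a winning strategy for the existential variables gives a permissive SPE as in Case 1, and this profile meets all thresholds.
\end{proof}

\subsection{Shortest-path games}

By Lemma~\ref{lem:local}, a player who is allowed two moves must have exactly the same cost in all continuations. With two such players, this equality can check the computation table of a Turing machine. We adapt to two dimensions the table simulation that Jan\v{c}ar, Osi\v{c}ka and Sawa use for countdown games~\cite{JOS20}.

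\begin{theorem}\label{thm:undec}
In shortest-path games, for NEs and for SPEs, Problems~\ref{pb:weak} and~\ref{pb:strong} are undecidable with two players, and Problem~\ref{pb:pen} is undecidable with three players. This holds with all weights and lengths in $\{0,1\}$ and all thresholds equal to $0$.
\end{theorem}
\begin{proof}
Take a deterministic Turing machine started on a blank, two-way infinite tape. Write its configurations over the alphabet $\Sigma$ of tape letters and state--letter pairs. Let $\square$ be the blank, and let $\iota$ be the initial head symbol. We may assume that a designated symbol $\eta$ appears in the computation if and only if the machine halts, and that a halting configuration repeats forever.

The content of a cell is determined by the previous contents of that cell and of its two neighbours. Shift the configuration at time $x$ by $x$ cells to the right. This gives a table $c\colon\N\times\mathbb Z\to\Sigma$ and a computable map $f\colon\Sigma^3\to\Sigma$, with $f(\square,\square,\square)=\square$, such that
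\[
c(0,2)=\iota,\qquad c(0,y)=\square\ \ (y\ne2),\qquad
c(x+1,y)=f\bigl(c(x,y),c(x,y-1),c(x,y-2)\bigr).
\]
By induction, $c(x,y)=\square$ whenever $y<2$. The machine halts if and only if $c(x,y)=\eta$ for some $x,y\in\N$.

\subparagraph*{The arena}
The table below lists the edges, with their lengths for players 1 and 2. The symbols $\alpha,\beta_0,\beta_1,\beta_2$ range over $\Sigma$. \emph{Rigid} edges have weight $1$, and the others have weight $0$.
\begin{center}
\begin{tabular}{lll}
\hline
Edges & Lengths & Rigid\\
\hline
two edges $v_0\to v_1$, two edges $v_1\to[\eta]$ & $(0,0)$ & yes\\
$[\alpha]\to[\beta_0,\beta_1,\beta_2]$ if $f(\beta_0,\beta_1,\beta_2)=\alpha$ & $(0,0)$ & no\\
$[\beta_0,\beta_1,\beta_2]\to[\beta_d]$ for $d=0,1,2$ & $(1,d)$ & yes\\
$[\iota]\to e$ & $(0,2)$ & no\\
two edges $[\square]\to\mathit{col}$ & $(0,0)$ and $(0,1)$ & no\\
$[\square]\to\mathit{row}$ & $(0,3)$ & no\\
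$\mathit{col}\to\mathit{col}$ & $(1,0)$ & no\\
$\mathit{row}\to\mathit{row}$ & $(0,1)$ & no\\
$\mathit{col}\to e$, $\mathit{row}\to e$, $[\alpha]\to\mathit{err}$ & $(0,0)$ & no\\
two edges $\mathit{err}\to e$ & $(0,0)$ and $(1,0)$ & yes\\
$e\to\top$, $e\to\bot$, $\top\to\top$, $\bot\to\bot$ & $(0,0)$ & no\\
\hline
\end{tabular}
\end{center}
We remove parallel edges and lengths above $1$ by subdividing edges, the weight staying on the first piece. The new vertices have a single successor and play no further role.

Player 1 owns $v_0$, player 2 owns $v_1$, and the targets are $F_1=\{\top\}$ and $F_2=\{e\}$. In the \emph{two-player game}, player 2 also owns $e$, player 1 owns all remaining vertices, and $\Win=\{1\}$. In the \emph{three-player game}, $\bot$ is deleted and player 3 owns all vertices except $v_0$ and $v_1$. His target is $\top$, and all his lengths are $0$.

\subparagraph*{Certificates}
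A \emph{certificate} for $(\alpha,x,y)$ is a finite tree of paths starting at $[\alpha]$, with three properties. Its leaves are exactly the nodes that end in $e$. At each node, it contains all outgoing rigid edges. Each of its paths from the root to a leaf has length $(x,y)$. We claim that, for $x,y\in\N$, a certificate exists if and only if $c(x,y)=\alpha$.

Suppose that $c(x,y)=\alpha$, and argue by induction on $x$. If $y<2$, take a path through $\mathit{col}$. If $(x,y)=(0,2)$, take the edge $[\iota]\to e$. If $x=0$ and $y\ge3$, take a path through $\mathit{row}$. Otherwise, go to the triple given by $\beta_d=c(x-1,y-d)$ and attach three certificates.

Conversely, argue by induction on the height of a certificate, and consider an edge at its root. It cannot lead to $\mathit{err}$, where two different lengths would arise. If it leads to $[\beta_0,\beta_1,\beta_2]$, the three subtrees below are certificates for $(\beta_d,x-1,y-d)$. Hence $c(x,y)=f(\beta_0,\beta_1,\beta_2)=\alpha$. In the remaining cases, either $\alpha=\iota$ and $(x,y)=(0,2)$, or $\alpha=\square$ and $y<2$, or $\alpha=\square$, $x=0$ and $y\ge3$. Each gives $c(x,y)=\alpha$. The claim follows.

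\subparagraph*{From a solution to halting}
Let $\Theta$ be a permissive NE with main penalties $0$. In the two-player game, assume also that player 1 wins some outcome. No rigid edge is blocked at a main history. By Lemma~\ref{lem:local} at $v_0$, player 1 has the same cost in all outcomes. In the two-player game this cost is finite, so all outcomes reach $\top$. In the three-player game they also do, because player 3 can force a visit to $\top$ through $\mathit{err}$.

Fix a history $h$ ending in $v_1$; it is main. By Lemma~\ref{lem:local} at $h$, player 2 has the same cost in all plays of $\out{\Theta}{h}$. Follow one edge from $h$ to $[\eta]$, and cut the tree of main histories below this point at $e$. The result is finite by K\"onig's lemma, so it is a certificate for some $(\eta,x,y)$. Hence the machine halts.

\subparagraph*{From halting to a solution}
Take a certificate for some $(\eta,x,y)$. Define $\Theta$ to allow both edges at $v_0$ and at $v_1$, then the edges of the certificate, and then only $e\to\top$. At histories that are not main, $\Theta$ allows all rigid edges, sends $[\alpha]$ to $\mathit{err}$, and sends $\mathit{col}$ and $\mathit{row}$ to $e$. At such histories it sends $e$ to $\bot$ in the two-player game, and to $\top$ in the three-player game.

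All penalties are $0$. Every outcome reaches $\top$, with costs $x$ and $y$ for players 1 and 2. We check \eqref{eq:local} at every history with at least two successors.

In the two-player game, player 1 has infinite cost as soon as the play leaves the main histories before reaching a sink, whatever he does afterwards. So \eqref{eq:local} holds at his histories, main or not. At $v_1$, all plays in which player 1 follows $\Theta$ cost $y$ to player 2. At $e$, the cost of player 2 is already determined. So \eqref{eq:local} holds for player 2.

In the three-player game, all allowed continuations of any history reach $\top$, so player 3 always has his best possible cost $0$. Players 1 and 2 own no blocked edge. Their costs are therefore $x$ and $y$ whatever they do. Thus \eqref{eq:local} holds again.

In both games, $\Theta$ is a permissive SPE, hence a permissive NE, and player 1 wins all its outcomes.
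\end{proof}

\section{Conclusion}

The existence of permissive equilibria with bounded penalties is PSPACE-complete, with binary thresholds, for reachability objectives and for all the classical $\omega$-regular conditions on vertices. For reachability objectives, we determined which combinations of the number of players and of the encoding make it tractable, assuming $\mathrm P\ne\mathrm{PSPACE}$. For shortest-path objectives, the problems are undecidable.

Theorem~\ref{thm:undec} uses a separate length function for each player, and three players for Problem~\ref{pb:pen}. We have not settled the case of a common length function, nor Problem~\ref{pb:pen} in two-player shortest-path games. The mean-payoff, discounted and timed settings proposed in~\cite{GM25} are not covered by our results.

\appendix
\section{Proofs of Section~\ref{sec:comput}: Computation of permissive equilibria}

\subsection{Proof of Lemma~\ref{lem:check}}\label{app:check}

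Let $\Gamma(C,Y)$ be $\Gamma$ played from a checkpoint and stopped at the end of the first segment whose trace $S$ is not included in $C$. If this segment ends in $q$, Prover wins when $(S,q)\in Y$. Other plays are judged as in $\Gamma$. This is a finite game with an $\omega$-regular winning condition, so it is determined~\cite{GTW02}. Let $W(C,Y)$ be the set of checkpoints from which Prover wins it. This set is monotone in $Y$.

The set $W(V,\emptyset)$ consists of the winning checkpoints of $\Gamma$. Since traces are nonempty, $W(\emptyset,Y)=\Pre(Y)$. It remains to show that $W$ satisfies the recursion that defines $\Sol$.

Suppose that $C\ne\emptyset$ belongs to $\mathcal F$. Put $W=W(C,Y)$ and
\[
\Phi(Z)=\bigcap_{c\in C}W(C\setminus\{c\},Y[C,Z]).
\]

First, $W\subseteq\Phi(W)$. Indeed, use a winning strategy of $\Gamma(C,Y)$ in the game $\Gamma(C\setminus\{c\},Y[C,W])$. A play that is not stopped is winning. If it is stopped with $S\not\subseteq C$, then $(S,q)\in Y$. If it is stopped with $S\subseteq C$, then the play of $\Gamma(C,Y)$ continues from $q$. The rest of the strategy then shows that $q\in W$.

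Second, $Z\subseteq\Phi(Z)$ implies $Z\subseteq W$. Starting in $Z$, Prover goes cyclically through the elements $c$ of $C$. For the current $c$, she plays a winning strategy of $\Gamma(C\setminus\{c\},Y[C,Z])$. If that game stops with $S\not\subseteq C$, she has won $\Gamma(C,Y)$. If it stops with $S\subseteq C$, then $c\in S$ and the play is back in $Z$, and she passes to the next element. If she eventually keeps one strategy, the play is winning. Otherwise, the play has infinitely many segments, all traces are included in $C$, and every $c\in C$ occurs infinitely often. Its set of infinitely repeated vertices is then $C\in\mathcal F$, so it is winning.

Thus $W$ is the greatest fixed point of $\Phi$.

Suppose now that $C\notin\mathcal F$. The same two arguments apply to Challenger. By determinacy, they show that $K\setminus W(C,Y)$ is the greatest fixed point of
\[
Z\longmapsto K\setminus\bigcup_{c\in C}W(C\setminus\{c\},Y[C,K\setminus Z]).
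\]
Taking complements gives the required least fixed point.\qed

\subsection{Proof of Corollary~\ref{cor:cut}}\label{app:cut}

Let $\tau$ be a winning strategy from $q_0$. We build a winning strategy with at most $L$ changes in every round.

At the start of each round, at a position $q$, Prover holds a \emph{shadow} play that is consistent with $\tau$ and ends in $q$. Initially this is the play $q_0$. Let $Y$ be the set of pairs $(S,y)$ with which the next round can end when $\tau$ continues the shadow play. This continuation wins $\RG(q,Y)$, so Prover can play this round with a strategy from Lemma~\ref{lem:changes}. If the round ends with $(S,y)$, she extends the shadow play by a round that is consistent with $\tau$ and ends with the same pair.

A play with finitely many rounds is winning. A play with infinitely many rounds has the same restarts and the same sets $S$ as its shadow, hence the same vector $\gamma$. In both plays, $\liminf a=0$ and the mode is eventually $0$. The value of $\limsup b_j$ is determined by the restarts, since $b_j$ does not increase within a round. So the play is winning, like its shadow.

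Let $\Theta$ be the solution that the proof of Theorem~\ref{thm:prover} extracts from this strategy. After $h$, a play of $\out{\Theta}{h}$ stays within one round. By (R1), an allowed step at which a player with a finite budget pays a positive amount is a change. Hence every penalty that has a finite threshold is at most $B$.

It follows that minimal vectors have all their entries in $\{0,\dots,B\}\cup\{\infty\}$. We enumerate these vectors, and use Theorem~\ref{thm:upper} to test each of them and each smaller one.\qed

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

Let player 1 be the one with binary thresholds. Here $D=1$. The rules and the winning condition of $\PG$ depend on $I$ only through $J=\{j\mid F_j\cap I\ne\emptyset\}$, so we replace $I$ by $J$. There are then $O(|V|)$ restarts. For a set $Z$ of restarts, write $\RG(q,Z)$ for $\RG(q,2^V\times Z)$.

\subparagraph*{Reduction to round games}
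We show that the winning restarts form the greatest fixed point of
\[
Z\longmapsto\{y\mid\text{Prover wins }\RG(y,Z)\}.
\]
The set of winning restarts is clearly contained in its image. Conversely, let $Z$ be contained in its image, and let Prover play successive winning strategies of the games $\RG(y,Z)$, starting in $Z$. Plays with finitely many rounds are winning. In any other play, $\liminf a=0$ and the mode is $0$.

Suppose that $\limsup b_j=0$ in such a play. All late restarts then have the form $\rst{v,J,j,0}$, where $J$ is the final set of winners. If $j\in J$, Challenger would win the round game from such a restart by always choosing allowed successors. Hence $j\notin J$ and $\gamma_j=0$. The play is therefore winning.

It thus suffices to solve polynomially many games $\RG(q,Z)$, the last one from $q_0$.

\subparagraph*{Tables}
The set $S$ is irrelevant in $\RG(q,Z)$. We use labels $\ell=(J,\lambda,z)$, and define changes and the sets $W_k(\ell)$ with respect to these labels. Each such change is a change in the earlier sense, so the bound $L$ of Lemma~\ref{lem:changes} still applies. Write $\ell=(\kappa,p_1)$, where $\kappa$ collects all components except the budget of player 1. It takes polynomially many values.

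The set $W_k(\kappa,p_1)$ grows with $p_1$. Indeed, with a larger budget Prover can copy her strategy, keeping the larger budget at the successors whose label was unchanged. This is legal, because such a successor exists only if the blocked weight is $0$ or the owner's budget is infinite. After the first change, the two plays coincide.

Consequently, $W_k$ is described by a polynomial-size table that gives, for each $(v,\kappa)$, the least $p_1$ with $v\in W_k(\kappa,p_1)$, if there is one. We compute the tables for $k=0,\dots,L$ in turn, finding each entry by binary search. It remains to compute $W_k(\ell)$ in polynomial time, for a given $\ell$, from the table of $W_{k-1}$.

\subparagraph*{One label}
The label determines the gains. Hence the infinite plays with constant label $\ell$ are either all winning or all losing. The set $W_k(\ell)$ is accordingly the greatest or the least fixed point of the following operator on sets $U\subseteq V$. It returns the vertices $v$ that have a move at $(v,\ell)$ in which each successor $u$ is of one of three kinds:
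\begin{itemize}
\item a restart in $Z$;
\item a position with label $\ell$ and $u\in U$;
\item a position with a label $\ell'\ne\ell$ and $u\in W_{k-1}(\ell')$.
\end{itemize}
In the third case, (M1) lets us assume that the budget of player 1 is the table entry. Each successor therefore has a polynomial list of candidate positions. We keep those that meet the conditions concerning that successor alone: the correct set $J$, a permitted mode, and $\lambda^u\preceq\lambda$ or (R2).

Let $i$ own $v$. Enumerate the possible values $\beta$ of $\max_{u\in X}p_i^u$, which occur in the candidate lists. For each $\beta$, discard the allowed candidates with $p_i^u>\beta$. We must choose one candidate per successor so that $X\ne\emptyset$, rules (R3) and (R4) hold, and the total blocked weight plus $\beta$ is at most $p_i$.

Sort the candidates by the values $a_i^u$, $b_i^u$, $z^u$, and by whether they are allowed. Since $D=1$, there are constantly many sorts. The conditions $X\ne\emptyset$, (R3) and (R4) depend only on whether each sort is used zero times, once, or at least twice. Dynamic programming over the successors, with these capped counts as states, finds the least possible blocked weight in polynomial time. This evaluates the operator, whose fixed point is reached after at most $|V|$ iterations.\qed

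\end{document}
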